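\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Van}{\mathcal{V}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\fps}{\operatorname{f.p.}\sum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title[Polyharmonic determinants on planar domains]{The determinant of polyharmonic operators of large order on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the first two terms in the asymptotics, as $n\to\infty$, of the regularised determinant of $P_n=(-\Delta)^n$ with Dirichlet conditions on an arbitrary smooth bounded planar domain $\Omega$. If $\chi$ is the Euler characteristic and $\E(\Omega)$ is the finite part of $\int_\Omega \operatorname{dist}(\cdot,\partial\Omega)^{-2}$, then
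\[
\log(\det P_n)=\frac{\chi}{3}n^3\log n+\left[\frac{\E(\Omega)}{6\pi}+\chi\left(\frac{\log 2}{3}-\frac{5}{18}-\frac{3\zeta(3)}{2\pi^2}\right)\right]n^3+\so(n^3).
\]
We also evaluate the determinant on the disc for every $n$, and deduce a quantitative large-order version of the isoperimetric theorem of Osgood, Phillips and Sarnak.
\end{abstract}

\maketitle

\section{Introduction}

By a domain we mean a bounded connected open set $\Omega\subset\mathbb{C}$ with $C^\infty$ boundary $\Gamma$. Let $P_n=(-\Delta)^n$ act on $\Omega$ with the Dirichlet conditions $u=\partial_\nu u=\dots=\partial_\nu^{n-1}u=0$, where $\nu$ is the outer normal, and let $0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. The function $\zeta_\Omega(s)=\sum_k\lambda_k^{-s}$ continues meromorphically and is regular at zero. Following Ray and Singer~\cite{RS}, one sets
\[
\det P_n:=\exp(-\zeta_\Omega'(0)).
\]

For $n=1$ the dependence on $\Omega$ is described by the formula of Polyakov and Alvarez~\cite{Po,Al}. It gives the values for the disc and the annulus~\cite{We}, and it is the basis of the theorem of Osgood, Phillips and Sarnak that the disc maximises the determinant among simply connected domains of given perimeter~\cite{OPS}. These results rest on conformal covariance, which for $n\ge2$ survives only for M\"obius maps. The higher-order computations known to us concern symmetric geometries, such as spheres, hemispheres and balls~\cite{Do1,CH,EK}.

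Freitas and Lipovsk\'y~\cite{FL} proposed to study the determinant as the order grows. On an interval of length $T$ they obtained a closed formula, and from it
\begin{equation}\label{eq:FL}
\log(\det P_n)=-n^2\log n+\left[\frac{7\zeta(3)}{2\pi^2}+\frac32+\log\frac T4\right]n^2+\bo(n).
\end{equation}
In higher dimensions, Buoso and Freitas~\cite{BF} have since studied the growth of a fixed eigenvalue with $n$, and conjectured that the leading term for the first one is governed by the inradius. We know of no counterpart of~\eqref{eq:FL} for any planar domain. There the determinant no longer reduces to that of a finite matrix, and the main question is how the shape of the domain enters.

We answer this question for all domains. Let $\chi$ be the Euler characteristic of $\Omega$, let $\kappa$ be the curvature of $\Gamma$ (equal to $1$ for the unit disc $\mathbb{D}$), and let $\delta$ be the distance to $\Gamma$. For $z\in\Gamma$ let $r(z)$ be the radius of the largest disc in $\Omega$ whose boundary contains $z$. Define
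\begin{equation}\label{eq:E}
\E(\Omega):=\lim_{\eta\to0}\left[\int_{\{\delta>\eta\}}\frac{dA}{\delta^2}-\frac{|\Gamma|}{\eta}-2\pi\chi\log\eta\right]
=-\int_\Gamma\left(\frac1r+\kappa\log r\right)ds .
\end{equation}
The two expressions agree because the inner normal segments of length $r$ cover almost all of $\Omega$ exactly once, with $dA=(1-\kappa\delta)\,d\delta\,ds$.

\begin{thmx}\label{thm:A}
For every domain $\Omega$, as $n\to\infty$,
\[
\log(\det P_n)=\frac{\chi}{3}\,n^3\log n+\left[\frac{\E(\Omega)}{6\pi}+\chi\left(\frac{\log 2}{3}-\frac{5}{18}-\frac{3\zeta(3)}{2\pi^2}\right)\right]n^3+\so(n^3).
\]
\end{thmx}

Thus the role played by the conformal map for $n=1$ is taken over, for large $n$, by the family of maximal inscribed discs. The constant multiplying $\chi$ comes from the following exact formula.

\begin{thmx}\label{thm:B}
Let $n\ge2$ and $w_k=\exp\left(\frac{2k-n-1}{2n}\pi i\right)$. On the disc of radius $R$,
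\[
\log(\det P_n)=-\frac{n^3}{3}\log R+\sum_{j=0}^{n-1}(2n-2j-1)\log j!-\frac{n^2}{2}\log(2\pi)-n\left(2\zeta'(-1)+\frac1{12}\right)+\frac{\mathcal{J}_n}{3},
\]
where
\[
\mathcal{J}_n=\int_0^\infty\Bigg[x^2\bigg(\sum_{k=1}^n\frac{1}{\sqrt{x^2+w_k^2}}\bigg)^3-\frac{n^3}{x}\mathbf{1}_{x>1}\Bigg]dx .
\]
\end{thmx}

Putting $n=1$, so that $\mathcal{J}_1=\log2-1$, gives the known value for the Laplacian~\cite{We,BGKE}. Theorem~\ref{thm:A} also yields an isoperimetric inequality.

\begin{corx}\label{cor:C}
Let $\Omega$ be simply connected and let $\Omega^*$ be the disc with the same perimeter. Then
\[
\lim_{n\to\infty}\frac1{n^3}\log\frac{\det P_n(\Omega^*)}{\det P_n(\Omega)}\ \ge\ \frac16\left(1-\frac{4\pi|\Omega|}{|\Gamma|^2}\right).
\]
In particular, unless $\Omega$ is a disc, $\det P_n(\Omega)<\det P_n(\Omega^*)$ for all large $n$.
\end{corx}

To prove Theorem~\ref{thm:A} we deform the domain. The variation of the determinant is expressed by a function $T_n$ on $\Gamma$ (Section~\ref{sec:var}). Polyanalytic trial functions, with a pole just beyond the maximal inscribed disc, give a sharp lower bound on $T_n$ (Section~\ref{sec:lb}). The behaviour of the determinant under dilations then forces the matching upper bound (Section~\ref{sec:ub}). This settles the simply connected case (Section~\ref{sec:asym}), and holes are added in Section~\ref{sec:holes}.

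Our argument gives no rate for the term $\so(n^3)$, and it is two-dimensional. Note, however, that the coefficient of $n^2$ in~\eqref{eq:FL} is, up to an additive constant, half the finite part of $\int_0^T\delta^{-1}$. We therefore expect, but do not prove, that $n^{d+1}\int_\Omega\delta^{-d}$ plays the same role in dimension $d$.

\section{The determinant on the disc}\label{sec:disc}

From now on $n\ge2$ and $D_n(\Omega):=\log(\det P_n)$. The heat trace of $P_n$ has an expansion in the powers $t^{(j-2)/2n}$, $j\ge0$~\cite{Se,Gr}. By~\cite{Vo}, it follows that as $\mu\to\infty$
\begin{equation}\label{eq:voros}
\sum_k\log\left(1+\frac{\mu^{2n}}{\lambda_k}\right)=a_2\mu^2+a_1\mu+2n\zeta_\Omega(0)\log\mu-D_n(\Omega)+\so(1).
\end{equation}
We shall extract the constant term by separation of variables, as Dowker does for the Laplacian in~\cite{Do2}. Error terms in $\mu$ are always taken at fixed $n$.

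Let $\Phi_m(\mu)=\prod(1+\mu^{2n}/\lambda)$, the product being over the eigenvalues of $\mathbb{D}$ with angular frequency $m\ge0$. Put $z_k=\mu w_k$, $p_k=p_k(m,\mu)=\sqrt{m^2+z_k^2}$ and $S_j=\sum_kp_k^{-j}$, and define
\begin{align*}
h_1(m,\mu)&=\sum_k\Big(p_k-m\log\frac{m+p_k}{2}\Big), &
h_0(m,\mu)&=-\frac12\sum_k\log(2\pi p_k)-\sum_{j<k}\log\frac{p_j+p_k}{2},\\
h_{-1}(m,\mu)&=\frac{S_1}{8}-\frac{m^2S_3}{24}-\frac{m^2S_1^3}{6}, &
g(m)&=\sum_{i=0}^{n-1}\log(m+i)!\,.
\end{align*}
We write $\Van(x)=\prod_{j<k}(x_k-x_j)$ for the Vandermonde determinant.

\begin{lemma}\label{lem:Phi}
Uniformly for $m\ge0$ and $\mu\ge1$,
\[
\log\Phi_m(\mu)=h_1+h_0+h_{-1}+g+\bo\big((m+\mu)^{-2}\big).
\]
\end{lemma}

\begin{proof}
The regular solutions of $((-\Delta)^n+\mu^{2n})u=0$ with frequency $m$ have radial parts $I_m(z_k\varrho)$, where $\varrho$ is the radius. With $\theta=z\,d/dz$ and $0\le j<n$, the quotient
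\[
\frac{\det[\theta^jI_m(z_k)]}{\Van(z_1^2,\dots,z_n^2)\prod_k(z_k/2)^m}
\]
is an entire function of $\mu^{2n}$ of order less than one, whose zeros are the negatives of the eigenvalues. The power series of $I_m$ gives its value at zero, and so it equals $2^{-n(n-1)/2}e^{-g(m)}\Phi_m(\mu)$.

Let $p=\sqrt{m^2+z^2}$. Debye's expansions of $I_m$ and $I_m'$~\cite[Ch.~10]{Ol}, together with $\theta^2I_m=p^2I_m$ and $\theta p=p-m^2/p$, give
\begin{align*}
\log\frac{I_m(z)}{(z/2)^m}&=p-m\log\frac{m+p}{2}-\frac12\log(2\pi p)+\frac1{8p}-\frac{5m^2}{24p^3}+\bo(|p|^{-2}),\\
\frac{\theta^jI_m(z)}{I_m(z)}&=p^j+\frac{j(j-2)}{2}\big(p^{j-1}-m^2p^{j-3}\big)+\bo(|p|^{j-2}).
\end{align*}
These hold uniformly as $m+|z|\to\infty$ in the region where $|\arg z|\le\frac\pi2-\frac{\pi}{4n}$ or $|z|\le m/2$. The errors are holomorphic in $p$ within a distance comparable to $m+\mu$ of each $p_k$. By Cauchy's formula they keep their relative size when columns are replaced by divided differences, so we may divide the determinant by $\Van(p)$ even when the $p_k$ are close together.

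The first correction to each row is a combination of the leading terms of other rows, except for the term $\frac12m^2p^{-2}$ in row $j=1$. Replacing the row $p$ of the Vandermonde matrix by $p^{-2}$ multiplies its determinant by minus the Schur function $s_{(2,1)}(1/p)=(S_1^3-S_3)/3$. Hence
\[
\det\left[\frac{\theta^jI_m(z_k)}{I_m(z_k)}\right]=\Van(p)\left[1-\frac{m^2}{6}(S_1^3-S_3)+\bo\big((m+\mu)^{-2}\big)\right].
\]
Since $\Van(z_1^2,\dots,z_n^2)=\Van(p)\prod_{j<k}(p_j+p_k)$, the lemma follows.
\end{proof}

Denote by $\fps f$ the constant term in the expansion of $\sum_{|m|\le M}f(|m|)-f(M)$ in powers of $M$ and $\log M$ as $M\to\infty$. It is the ordinary sum over $\mathbb{Z}$ when this converges, and it vanishes for constant $f$. By the Euler--Maclaurin formula, it is the constant term of
\begin{equation}\label{eq:EM}
2\int_0^Mf(m)\,dm+\frac{f'(M)-f'(0)}{6},
\end{equation}
up to an error $\bo(\int_0^\infty|f'''|)$.

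\begin{proof}[Proof of Theorem~\ref{thm:B}]
We sum Lemma~\ref{lem:Phi} over all frequencies. Its error term and the errors in~\eqref{eq:EM} contribute $\bo(1/\mu)$. For $j=0,1$ the difference $h_j(m,\mu)-h_j(m,0)$ is homogeneous of degree $j$ and is $\bo(m^{j-2n})$ for large $m$, while $\int_0^Mh_j(m,0)\,dm$ has no constant term. Also $\partial_mh_1=-\sum_k\log\frac{m+p_k}{2}$ and $\prod w_k=1$. Therefore
\[
\fps(h_1+h_0)=a_2\mu^2+a_1\mu+\frac n6\log\frac\mu2+\so(1).
\]
As $M\to\infty$, the integrals over $(0,M)$ of $S_1$, $m^2S_3$ and $m^2S_1^3$ equal, up to $\so(1)$,
\[
n\log\frac{2M}{\mu},\qquad n\log\frac{2M}{\mu}-n,\qquad n^3\log\frac M\mu+\mathcal{J}_n .
\]
Hence
\begin{equation}\label{eq:hminus}
\fps h_{-1}=\frac{n^3}{3}\log\mu-\frac n6\log\frac\mu2+\frac n{12}-\frac{\mathcal{J}_n}{3}+\so(1).
\end{equation}
In terms of the Barnes function $G(N+1)=\prod_{j<N}j!$, the $i$-th summand of $g$ gives
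\[
2\log G(M+i+1)+\log(M+i)!-2\log G(i+1)-\log i!\,.
\]
By Stirling's formulae for $G$ and the factorial, the first two of these terms have constant term $(i+\frac12)\log(2\pi)+2\zeta'(-1)$. Thus
\[
\fps g=\frac{n^2}{2}\log(2\pi)+2n\zeta'(-1)-\sum_{j=0}^{n-1}(2n-2j-1)\log j!\,.
\]
Comparison with~\eqref{eq:voros} gives the formula for $R=1$ and shows that $2n\zeta_{\mathbb{D}}(0)=n^3/3$. The general case follows from
\begin{equation}\label{eq:scale}
D_n(R\Omega)=D_n(\Omega)-2n\zeta_\Omega(0)\log R.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:disc}
Theorem~\ref{thm:A} holds for $\mathbb{D}$.
\end{lemma}

\begin{proof}
Since $|x^2+e^{2i\vartheta}|\ge|\cos\vartheta|$, the Riemann sums $\frac xn\sum_k(x^2+w_k^2)^{-1/2}$ converge boundedly to
\[
\frac x\pi\int_{-\pi/2}^{\pi/2}\frac{d\vartheta}{\sqrt{x^2+e^{2i\vartheta}}}=\frac2\pi\arcsin(\min(x,1)),
\]
where the integral is evaluated by the binomial series. For $x\ge2$ they equal $1+\bo(x^{-2n})$. Hence
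\[
\frac{\mathcal{J}_n}{n^3}\to\frac{8}{\pi^3}\int_0^{\pi/2}\vartheta^3\cot\vartheta\,d\vartheta=\log2-\frac{9\zeta(3)}{2\pi^2}.
\]
By Stirling's formula the sum in Theorem~\ref{thm:B} is, up to $\so(n^3)$,
\[
n^3\int_0^12x(1-x)(\log(nx)-1)\,dx=n^3\left(\frac13\log n-\frac5{18}-\frac13\right).
\]
It remains to note that $\E(\mathbb{D})=-2\pi$.
\end{proof}

\section{A first expression for the variation of the determinant}\label{sec:var}

Orient $\Gamma$ with $\Omega$ on its left. Let $\tau=dz/ds$ be the unit tangent, and near $\Gamma$ use the coordinates $s$ and $t=\delta$. Given $\mu\ge0$ and $\phi\in C^\infty(\Gamma)$, let $u_\mu$ solve
\[
((-\Delta)^n+\mu^{2n})u_\mu=0\ \text{ in }\Omega,\qquad u_\mu=\dots=\partial_t^{n-2}u_\mu=0,\quad\partial_t^{n-1}u_\mu=\phi\ \text{ on }\Gamma,
\]
and set $\Lambda(\mu)\phi=-\partial_t^nu_\mu|_\Gamma$. We write $\Lambda=\Lambda(0)$, denote its kernel by $\Lambda(z,z')$, and define on $\Gamma$
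\[
T_n(z):=\lim_{z'\to z}\left[\Lambda(z,z')+\frac{n}{\pi|z-z'|^2}\right],\qquad \omega:=\frac1r-\kappa\ge0,\qquad e_n:=\frac{T_n}{n^3}-\frac{\omega^2}{6\pi}.
\]
The limit exists by Lemma~\ref{lem:symbol} below. Finally, put
\[
E_n(\Omega):=\frac{D_n(\Omega)}{n^3}-\frac{\E(\Omega)}{6\pi}.
\]

\begin{theorem}\label{thm:var}
Let $\Omega_\epsilon$ be a smooth family of domains whose boundaries move with outward normal velocity $V$. Then $E_n(\Omega_\epsilon)$ is locally Lipschitz in $\epsilon$, with derivative $\int_{\Gamma_\epsilon}e_nV\,ds$ almost everywhere. If $\Omega$ is simply connected, then
\begin{equation}\label{eq:rellich}
\int_\Gamma e_n\,(z\cdot\nu)\,ds=0 .
\end{equation}
\end{theorem}

We need three lemmas. The first is a polyanalytic analogue of Fichera's duality principle for the biharmonic Steklov problem (see~\cite[Remark~2.4]{FPS}).

\begin{lemma}\label{lem:dual}
The operator $\Lambda$ is symmetric, and for real $\phi$
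\begin{equation}\label{eq:dual}
Q(\phi):=\int_\Gamma\phi\Big(\Lambda-\tbinom n2\kappa\Big)\phi\,ds=\max_F\left[2\re\int_\Gamma\tau^nF\phi\,ds-\int_\Omega|F|^2dA\right],
\end{equation}
where $F$ ranges over the functions in $C^\infty(\overline\Omega)$ with $\partial_{\bar z}^nF=0$.
\end{lemma}

\begin{proof}
Near $\Gamma$ we have $2i\partial_z=\bar\tau(\partial_t+i(1-\kappa t)^{-1}\partial_s)$, and $\tau'=i\kappa\tau$. The function $F_\phi=-(2i\partial_z)^nu_0$ satisfies $\partial_{\bar z}^nF_\phi=0$, and on $\Gamma$
\[
(2i\partial_z)^{n-1}u_0=\bar\tau^{n-1}\phi,\qquad \tau^nF_\phi=\Big(\Lambda-\tbinom n2\kappa\Big)\phi-in\phi'.
\]
Integrating by parts $n$ times gives $\int_\Omega F\overline{F_\phi}\,dA=\int_\Gamma\tau^nF\phi\,ds$ for every $F$ as in the statement. Taking $F=F_\psi$ with $\psi$ real, and then real parts, we see that $\Lambda$ is symmetric and that $\|F_\phi\|^2=Q(\phi)$. The bracket in~\eqref{eq:dual} therefore equals $Q(\phi)-\|F-F_\phi\|^2$.
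\end{proof}

The Dirichlet problem for $(-\Delta)^n+\mu^{2n}$ is elliptic with parameter. Consequently $\Lambda(\mu)$ is a classical pseudodifferential operator of order one with parameter $\mu\ge0$~\cite{Se,BFK,Gr}. On a component of $\Gamma$ of length $L$, for $\xi\in\frac{2\pi}{L}\mathbb{Z}$,
\begin{equation}\label{eq:symbol}
e^{-i\xi s}\Lambda(\mu)e^{i\xi s}=\sigma_1+\kappa\,\sigma_0+\kappa^2\sigma_{-1}+\kappa'\,\tilde\sigma_{-1}+\bo\big((|\xi|+\mu)^{-2}\big),
\end{equation}
locally uniformly in the domain. The terms are found by expanding
\[
\Delta=\partial_t^2-\frac{\kappa}{1-\kappa t}\partial_t+\Big(\frac1{1-\kappa t}\partial_s\Big)^2
\]
in powers of $t$ and solving the resulting ordinary differential equations on $t>0$. Thus the $\sigma_j$ and $\tilde\sigma_{-1}$ are functions of $(\xi,\mu)$ that depend only on $n$. They are smooth in $(\xi,\mu^{2n})\ne0$, and homogeneous in $(\xi,\mu)$ of the degree shown by the index. The reflection $s\mapsto-s$ shows that the $\sigma_j$ are even in $\xi$ and that $\tilde\sigma_{-1}$ is odd.

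Let $|D|$ be the multiplier $|\xi|$ on each component of $\Gamma$. The first two terms in the next lemma were computed in~\cite{FPS} for a closely related Steklov operator.

\begin{lemma}\label{lem:symbol}
We have $\Lambda=n|D|+\binom n2\kappa+R$, where $R$ has a continuous kernel, and
\[
T_n(z)=R(z,z)-\frac{n\pi}{3L^2}+\frac{n\kappa^2}{12\pi}.
\]
On a disc, $T_n=0$.
\end{lemma}

\begin{proof}
On $\mathbb{D}$ the solutions $\varrho^{|m|}(1-\varrho^2)^{n-1}e^{ims}$ show that $\Lambda=n|D|+\binom n2$. Hence at $\mu=0$ we have $\sigma_1=n|\xi|$, $\sigma_0=\binom n2$ and $\sigma_{-1}=0$. Also $\tilde\sigma_{-1}(\xi,0)=c/\xi$, where $c$ is imaginary because $\Lambda$ preserves real functions, and real because $R$ is symmetric. So $c=0$, and $R$ has order $-2$ and a continuous kernel. The rest follows because the kernel of $|D|$ is
\[
-\frac{\pi}{L^2\sin^2(\pi(s-s')/L)}=-\frac{1}{\pi(s-s')^2}-\frac{\pi}{3L^2}+\so(1),
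\]
while $|z-z'|^{-2}=(s-s')^{-2}+\kappa^2/12+\so(1)$.
\end{proof}

\begin{lemma}\label{lem:had}
Along a smooth family of domains $\zeta_\Omega(0)$ is constant, and
\[
\frac{dD_n}{d\epsilon}=\int_\Gamma\left(T_n-\frac{n^3}{6\pi}\kappa^2\right)V\,ds .
\]
\end{lemma}

\begin{proof}
Let $\varphi_k$ be real orthonormal eigenfunctions, $\psi_k=\partial_t^n\varphi_k|_\Gamma$ and $\lambda=\mu^{2n}$. Green's formula gives $\int_\Omega u_\mu\varphi_k=(\lambda_k+\lambda)^{-1}\int_\Gamma\phi\psi_k$. As $u_0-u_\mu$ lies in the domain of $P_n$, it follows that
\[
\Lambda(\mu)-\Lambda=\sum_k\frac{\lambda}{\lambda_k(\lambda_k+\lambda)}\,\psi_k\otimes\psi_k .
\]
By the min-max principle the functions $\log\lambda_k$ are Lipschitz in $\epsilon$, uniformly in $k$. Hadamard's formula $d\lambda_k/d\epsilon=-\int_\Gamma\psi_k^2V\,ds$ holds after summation over each eigenspace~\cite{BL}. Since $\sum\lambda_k^{-1}<\infty$, the derivative of the left-hand side of~\eqref{eq:voros} is $\Tr[V(\Lambda(\mu)-\Lambda)]$.

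We compute this trace in the Fourier basis, using~\eqref{eq:symbol} and Lemma~\ref{lem:symbol}. The odd term sums to zero and the remainder to $\bo(1/\mu)$. By the Euler--Maclaurin formula, up to $\bo(1/\mu)$,
\[
\frac1L\sum_\xi(\sigma_1-n|\xi|)=c_1\mu^2+\frac{n\pi}{3L^2},\qquad
\frac1L\sum_\xi\Big(\sigma_0-\tbinom n2\Big)=c_2\mu,\qquad
\frac1L\sum_\xi\sigma_{-1}=c_3,
\]
with constants depending only on $n$. With $c_4=c_3+n/(12\pi)$ we obtain
\[
\Tr[V(\Lambda(\mu)-\Lambda)]=\int_\Gamma\big(c_1\mu^2+c_2\kappa\mu+c_4\kappa^2-T_n\big)V\,ds+\bo(1/\mu).
\]
Integrate in $\epsilon$ and compare with~\eqref{eq:voros}. There is no term in $\log\mu$, so $\zeta_\Omega(0)$ is constant, and $dD_n/d\epsilon=\int(T_n-c_4\kappa^2)V\,ds$. Dilating the disc and using Theorem~\ref{thm:B} gives $c_4=n^3/(6\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
For small fixed $\eta$,
\[
\int_\Omega\min(\eta^{-2},\delta^{-2})\,dA=\E(\Omega)+\frac{2|\Gamma|}{\eta}+2\pi\chi\log\eta-\pi\chi .
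\]
Almost every point of $\Omega$ has a unique nearest point on $\Gamma$, and there $d\delta/d\epsilon$ is the value of $V$ at that nearest point. The derivative of the left-hand side is therefore
\[
\int_\Gamma\left[\frac1{\eta^2}-2\int_\eta^r\frac{1-\kappa t}{t^3}\,dt\right]V\,ds=\int_\Gamma\left[\frac1{r^2}-\frac{2\kappa}{r}+\frac{2\kappa}{\eta}\right]V\,ds .
\]
Since $d|\Gamma|/d\epsilon=\int\kappa V\,ds$, we get $d\E/d\epsilon=\int(\omega^2-\kappa^2)V\,ds$. With Lemma~\ref{lem:had} this proves the first claim.

A simply connected domain can be deformed to $\mathbb{D}$, so $2n\zeta_\Omega(0)=n^3/3$. By~\eqref{eq:E} and~\eqref{eq:scale}, $E_n$ is then invariant under dilations, which is~\eqref{eq:rellich}.
\end{proof}

\section{Lower bound on $T_n$}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There is a constant $C$, independent of $n$ and locally uniform in the domain, such that $T_n\ge-Cn^2$ on $\Gamma$. Moreover, at every point of $\Gamma$,
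\[
\liminf_{n\to\infty}\frac{T_n}{n^3}\ge\frac{\omega^2}{6\pi}.
\]
\end{theorem}

After a rigid motion, the point under consideration is $0$ and $\tau(0)=1$. We straighten the osculating circle by the M\"obius map
\[
\frac1w=\frac1z+\frac{i\kappa(0)}{2},\qquad w=x+iy .
\]
Let $\tO$ be the image of $\Omega$ in the Riemann sphere. In a square $|x|,|y|<\eta$ it is given by $y>f(x)$, where $f(x)=\beta x^3+\bo(x^4)$. The maximal inscribed disc at $0$ becomes $\{\im(1/w)<-\omega/2\}$, with $\omega=\omega(0)$. Since $\Omega$ has an exterior tangent disc at $0$, there are $C,c>0$ such that for small $\epsilon>0$
\begin{equation}\label{eq:ext}
y\ge-C|w|^2\quad\text{and hence}\quad|w+i\epsilon|\ge c\,(|w|+\epsilon)\qquad\text{on }\tO\cup\{y\ge0\}.
\end{equation}

Call $F=\sum_{j<n}\bar w^jf_j(w)$ \emph{admissible} if each $f_j$ is rational, has no poles in the closure of $\tO$, and is $\bo(|w|^{-n-1})$ at infinity. In that case
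\[
F(w(z))\,|w'|\,(w'/|w'|)^n=F(w(z))\,\frac{(1-i\kappa(0)\bar z/2)^{n-1}}{(1+i\kappa(0)z/2)^{n+1}}
\]
is smooth on $\overline\Omega$ and is annihilated by $\partial_{\bar z}^n$. This substitution preserves both integrals in~\eqref{eq:dual}. We may thus bound $Q$ from below by evaluating the bracket in~\eqref{eq:dual} on $\tO$ for any admissible $F$. Put
\[
K(w)=\frac n\pi\,\frac{\bar w^{\,n-1}}{w^{n+1}} .
\]

\begin{lemma}\label{lem:ineq}
If $H$ is admissible and $H(0)=0$, then
\[
T_n(0)\ge2\re\int_{\tO}H\overline K\,dA-\int_{\tO}|H|^2dA-Cn^2,
\]
where $C$ depends only on $\eta$ and the $C^4$ norm of $f$.
\end{lemma}

\begin{proof}
Here $n$ and $H$ are fixed and $\epsilon\to0$. Let $\phi(x)=\frac{8}{3\pi}(1+x^2)^{-3}$, which has integral one, and let
\[
q=n\int_{\mathbb{R}}\phi\,|D|\phi\,dx=\frac n\pi\int_0^\infty\xi\,\hat\phi(\xi)^2d\xi .
\]
Let $\phi_\epsilon$ be $\epsilon^{-1}\phi(x/\epsilon)$ times a fixed even cut-off, equal to one near zero and supported in $(-\eta,\eta)$. We regard it as a function on the boundary. The cut-off changes it by $\bo(\epsilon^5)$ in $H^1(\mathbb{R})$, which is negligible below.

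\emph{Step 1: the value of $Q(\phi_\epsilon)$.} The quadratic form of $|D|$ is $-\frac1\pi\iint\log|\sin\frac{\pi(s-s')}{L}|\,d\phi\,d\phi$ on a circle and $-\frac1\pi\iint\log|x-x'|\,d\phi\,d\phi$ on the line. The two logarithms differ by a smooth function. By Lemma~\ref{lem:symbol}, on functions supported near $0$, the form $Q$ is therefore that of $n|D|$ on the line plus an integral form with a continuous kernel $N(x,x')$. Since $ds\,ds'/|z-z'|^2$ is M\"obius invariant, off the diagonal we have
\[
N\,dx\,dx'=\left[\Lambda(z,z')+\frac{n}{\pi|z-z'|^2}\right]ds\,ds'-\frac n\pi\left[\frac{|dw||dw'|}{|w-w'|^2}-\frac{dx\,dx'}{(x-x')^2}\right],
\]
where $w'$ now denotes the image of $z'$. Setting $x'=0$ and letting $x\to0$ gives $N(0,0)=T_n(0)$. Hence
\begin{equation}\label{eq:Qeps}
Q(\phi_\epsilon)=\epsilon^{-2}q+T_n(0)+\so(1).
\end{equation}

\emph{Step 2: the maximiser for the half-plane.} For $y>0$ let
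\[
F_1(w)=-\int_{\mathbb{R}}K(w-\sigma)\phi(\sigma)\,d\sigma=\frac1\pi\int_0^\infty\xi\,\hat\phi(\xi)\,L^{(1)}_{n-1}(2\xi y)\,e^{i\xi w}d\xi .
\]
The second form follows on writing $\bar w=w-2iy$ and expanding. The Laguerre polynomial $L^{(1)}_{n-1}=L_0+\dots+L_{n-1}$ has value $n$ at zero and squared norm $n$ for the weight $e^{-u}$. So
\[
\int_{\mathbb{R}}F_1\phi\,dx=\int_{y>0}|F_1|^2dA=q,\qquad F_1(-\bar w)=\overline{F_1(w)} .
\]
Taking the residue at $\sigma=-i$ in the first form gives, for some constants $b_1,b_2$,
\[
F_1(w)=-\frac n\pi\,(1+b_1\partial_x+b_2\partial_x^2)\frac{(\bar w+i)^{n-1}}{(w+i)^{n+1}},
\]
and we use this to define $F_1$ for all $w\ne-i$. By~\eqref{eq:ext}, $F_\epsilon(w)=\epsilon^{-2}F_1(w/\epsilon)$ is admissible for small $\epsilon$, and $\nabla^jF_\epsilon=\bo((\epsilon+|w|)^{-2-j})$ on $\tO\cup\{y\ge0\}$. Also $F_\epsilon\to-K$ pointwise away from $0$.

\emph{Step 3: we test~\eqref{eq:dual} with $F_\epsilon+H$.} On the boundary of $\tO$ we have $\tau^nds=(1+3in\beta x^2+\bo(|x|^3))\,dx$. By Taylor's formula and $H(0)=0$,
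\[
\int\tau^n(F_\epsilon+H)\phi_\epsilon\,ds=\epsilon^{-2}q+\beta\int_{\mathbb{R}}\big(x^3\partial_yF_\epsilon+3inx^2F_\epsilon\big)\phi_\epsilon\,dx+\bo(\epsilon).
\]
The last integral has zero real part, because $\re\partial_yF_\epsilon$ is even in $x$ and $\im F_\epsilon$ is odd.

Next consider $\int_{\tO}|F_\epsilon|^2-\int_{y>0}|F_\epsilon|^2$. Outside the square, its limit is bounded by $\int_{|w|>\eta}|K|^2\le Cn^2$. As $|F_\epsilon(x)|^2$ is even, the square contributes
\[
-\int_{-\eta}^{\eta}\left[\int_0^{f(x)}|F_\epsilon(x+iy)|^2dy-\beta x^3|F_\epsilon(x)|^2\right]dx .
\]
The bracket is bounded uniformly in $x$ and $\epsilon$. It converges to $\frac{n^2}{\pi^2}\big[\int_0^{f(x)}|w|^{-4}dy-\beta/x\big]$, which has modulus at most $Cn^2$. Finally, $\int H\overline{F_\epsilon}\to-\int H\overline K$ by dominated convergence. Thus~\eqref{eq:dual} gives
\[
Q(\phi_\epsilon)\ge\epsilon^{-2}q-Cn^2+2\re\int_{\tO}H\overline K-\int_{\tO}|H|^2+\so(1),
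\]
and we conclude by~\eqref{eq:Qeps}.
\end{proof}

We now construct trial functions concentrated in a region of width $1/n$ and height $1/n^2$. Fix a point $a$ outside the closure of $\tO$ for which $\alpha:=-2\im(1/a)$ is positive. Let $\mathcal{G}$ be the space of functions $g(\sigma)=\sigma^4\mathsf{p}(\sigma)e^{-\sigma}\mathbf{1}_{\sigma>0}$, with $\mathsf{p}$ a complex polynomial, such that $\int g=\int\sigma g=0$. This space is dense in $L^2(0,\infty)$. Indeed, by uniqueness of the Laplace transform, a function orthogonal to $\mathcal{G}$ is affine, and hence zero.

For $g\in\mathcal{G}$ the function $\check g(Z)=\int g(\sigma)e^{i\sigma Z}d\sigma$ is rational with its only pole at $-i$. It has a double zero at $0$ and is $\bo(|Z|^{-5})$ at infinity. Given also $b>0$ and $0<t<1$, put $m=\lfloor tn\rfloor$ and
\begin{align}
H_n(w)&=n^3\,\frac{2it\,\check g(nw)}{nw+ib}\left(\frac{n\bar w+ib}{nw+ib}\right)^m\left(\frac{1-\bar w/\bar a}{1-w/a}\right)^{n-1-m},\label{eq:Hn}\\
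\psi(u,v)&=e^{-bv/2t}\,g\Big(u+(1-t)\alpha-\frac{v}{2t}\Big),\qquad u\in\mathbb{R},\ v>0.\label{eq:psi}
\end{align}
For large $n$ the function $H_n$ is admissible and vanishes at $0$.

\begin{lemma}\label{lem:limit}
Let $H_n$ be a finite sum of functions~\eqref{eq:Hn}, with parameters $(g,b,t)$ independent of $n$, and let $\psi$ be the corresponding sum of functions~\eqref{eq:psi}. Then
\[
\frac1{n^3}\int_{\tO}|H_n|^2dA\to2\pi\iint_{v>0}|\psi|^2du\,dv,\qquad
\frac1{n^3}\int_{\tO}H_n\overline K\,dA\to\iint_{v>\max(0,2u)}\psi\,du\,dv .
\]
\end{lemma}

\begin{proof}
Write $w=X/n+iY/n^2$ and $Z=nw$. Then $dA=n^{-3}dX\,dY$, and the indicator function of $\tO$ tends to that of $\{Y>0\}$ almost everywhere. For a single summand, with $p=2it/(X+ib)$, we have the pointwise limits
\[
\frac{H_n}{n^3}\to\mathcal{H}=\check g(X)\,e^{-i(1-t)\alpha X}\,p\,e^{-pY},\qquad
\frac{K}{n^3}\to\mathcal{K}=\frac{e^{-2iY/X}}{\pi X^2}.
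\]
The last factor in~\eqref{eq:Hn} has modulus one. By~\eqref{eq:ext}, on $\tO$ we have $Y\ge-C|Z|^2$, and both $|Z+i|$ and $|Z+ib|$ are comparable to $1+|Z|$. Hence, for either sign of $Y$,
\[
\left|\frac{\bar Z+ib}{Z+ib}\right|^m\le\exp\left(-\frac{2mbY}{n|Z+ib|^2}\right)\le C\,\frac{(1+|Z|)^4}{(1+|Y|)^2},
\qquad
\frac{|H_n|}{n^3}\le\frac{C\min(1,|Z|^2)}{(1+|X|)^2(1+|Y|)^2},
\]
with $C$ independent of $n$. Since $|K|=n^3/(\pi|Z|^2)$, dominated convergence shows that the two limits are the integrals of $|\mathcal{H}|^2$ and $\mathcal{H}\overline{\mathcal{K}}$ over $Y>0$.

To evaluate them we use the identity
\[
\int_0^\infty pe^{-pY}\,\overline{p'e^{-p'Y}}\,dY=\int_0^\infty e^{-v/p}\,\overline{e^{-v/p'}}\,dv\qquad(\re p>0,\ \re p'\ge0,\ p'\ne0).
\]
It allows us to replace $\mathcal{H}$ and $\mathcal{K}$, respectively, by the functions of $(X,v)$
\[
\check g(X)\,e^{-i(1-t)\alpha X}e^{-v/p}=\int_{\mathbb{R}}\psi(u,v)e^{iuX}du\qquad\text{and}\qquad\frac{e^{ivX/2}}{2\pi iX}.
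\]
The first claim is now Plancherel's theorem. For the second, let $\Psi(u,v)=\int_{-\infty}^u\psi(u',v)\,du'$, which decays as $u\to\pm\infty$ because $\int g=0$. Then $\int\psi e^{iuX}du=-iX\int\Psi e^{iuX}du$. By Fourier inversion, the integral in $X$ at fixed $v$ equals $\Psi(v/2,v)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The first claim is Lemma~\ref{lem:ineq} with $H=0$, and it implies the second when $\omega=0$. Suppose that $0<\alpha'<\omega$. The disc $\{\im(1/w)<-\alpha'/2\}$ is larger than the maximal one, so it contains a point $a$ outside the closure of $\tO$. For this point $\alpha>\alpha'$. By Lemmas~\ref{lem:ineq} and~\ref{lem:limit},
\begin{equation}\label{eq:model}
\liminf_{n\to\infty}\frac{T_n(0)}{n^3}\ge2\re\iint_{v>\max(0,2u)}\psi-2\pi\iint_{v>0}|\psi|^2
\end{equation}
for every $\psi$ in the span of the functions~\eqref{eq:psi}.

The exponentials $e^{-bv/2t}$, $b>0$, span a dense subspace of $L^2(0,\infty)$, and $\mathcal{G}$ is dense as well. So for fixed $t$ the closed span of~\eqref{eq:psi} is $L^2(U_t)$, where $U_t=\{0<v<2t(u+(1-t)\alpha)\}$. As $t$ varies, the closed span is $L^2(\bigcup_tU_t)$. Maximising over $t$, we find that the part of $\bigcup_tU_t$ where $v>2u$ is
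\[
U=\left\{|u|<\alpha,\ \ \max(0,2u)<v<\frac{(u+\alpha)^2}{2\alpha}\right\},
\]
which has area $\frac43\alpha^2-\alpha^2=\frac13\alpha^2$. The right-hand side of~\eqref{eq:model} is thus continuous on $L^2(\bigcup_tU_t)$, and at $\psi=\mathbf{1}_U/(2\pi)$ it equals $\alpha^2/(6\pi)$. Now let $\alpha'\to\omega$.
\end{proof}

\section{Upper bound on $T_n$}\label{sec:ub}

\begin{theorem}\label{thm:ub}
For every domain, $\int_\Gamma|e_n|\,ds\to0$ as $n\to\infty$. These integrals are bounded uniformly in $n$ and locally uniformly in the domain.
\end{theorem}

The proof is by comparison with star-shaped subdomains.

\begin{lemma}\label{lem:star}
Let $z_0\in\Gamma$, and take the centre of the maximal inscribed disc at $z_0$ as the origin. There is a simply connected domain $\Omega'\subset\Omega$, with $z\cdot\nu>0$ on its boundary, such that near $z_0$ the two domains coincide and have the same function $r$. The construction is uniform under small smooth perturbations of $\Omega$.
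\end{lemma}

\begin{proof}
Let $r_0=r(z_0)$. At the points of $\Gamma$ with $|z|=r_0$ we have $z\cdot\nu=r_0$. By compactness there is $\eta>0$ such that $z\cdot\nu>0$ on $\Gamma\cap\{|z|\le r_0+3\eta\}$. Inside this disc, each ray from the origin therefore meets $\Gamma$ at most once, and does so transversally.

Let $\varrho(\vartheta)$ be the distance at which the ray of direction $\vartheta$ first leaves $\Omega$. Choose a smooth nondecreasing $h$ with $h(\varrho)\le\varrho$, which is the identity for $\varrho\le r_0+\eta$ and constant for $\varrho\ge r_0+2\eta$. Then $\Omega'=\{|z|<h(\varrho(\arg z))\}$ is bounded by a smooth polar graph and coincides with $\Omega$ in $\{|z|<r_0+\eta\}$. The radius $r$ is upper semicontinuous, jointly in the point and the domain, so the maximal discs at points near $z_0$ lie in this set. The same origin, $\eta$ and $h$ serve for all nearby domains.
\end{proof}

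\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Theorem~\ref{thm:lb}, on any domain the negative part of $e_n$ is uniformly bounded and tends to zero pointwise, hence in $L^1$. On a simply connected domain with $z\cdot\nu>0$, identity~\eqref{eq:rellich} bounds the integral of the positive part by a constant times that of the negative part. This proves the theorem for such domains.

In general, take $\Omega'$ from Lemma~\ref{lem:star} and mark its quantities with a prime. If $\phi$ is supported near $z_0$, restricting the maximiser in~\eqref{eq:dual} from $\Omega$ to $\Omega'$ shows that $Q(\phi)\le Q'(\phi)$. By~\eqref{eq:Qeps}, $T_n\le T_n'$ on an arc around $z_0$ which does not depend on $n$. There $\omega=\omega'$, so $e_n\le e_n'$. Finitely many such arcs cover $\Gamma$.
\end{proof}

\section{Asymptotics of the determinant on simply connected domains}\label{sec:asym}

Two domains with the same number of holes can be joined by a smooth family. Integrating Theorem~\ref{thm:var} along it, and using Theorem~\ref{thm:ub} with dominated convergence, we obtain
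\begin{equation}\label{eq:isotopy}
E_n(\Omega_0)-E_n(\Omega_1)\to0\qquad\text{whenever }\chi(\Omega_0)=\chi(\Omega_1).
\end{equation}
Together with Lemma~\ref{lem:disc}, this proves Theorem~\ref{thm:A} for simply connected domains.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $L=|\Gamma|$ and let $L(t)$ be the length of $\{\delta=t\}$. For simply connected domains the inequality of Sz.-Nagy states that $L(t)\le\max(L-2\pi t,0)$ for almost every $t$ (see~\cite{Ha}), and for the disc there is equality. Since $\int L(t)\,dt=|\Omega|$,
\[
\E(\Omega^*)-\E(\Omega)=\int_0^{L/2\pi}\frac{L-2\pi t-L(t)}{t^2}\,dt\ge\frac{4\pi^2}{L^2}\left(\frac{L^2}{4\pi}-|\Omega|\right).
\]
Dividing by $6\pi$ gives the result.
\end{proof}

\section{Domains with holes}\label{sec:holes}

By Lemma~\ref{lem:disc}, the general case of Theorem~\ref{thm:A} is equivalent to the following statement.

\begin{theorem}\label{thm:holes}
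For every domain, $E_n(\Omega)=\chi\,E_n(\mathbb{D})+\so(1)$.
\end{theorem}

We first treat the annulus $A=\{1<|z|<e^\ell\}$. Define
\[
Z_n(m)=\frac{n^{n^2}}{n!\prod_{j<n}(j!)^2}\int_{[e^{-\ell},e^\ell]^n}\Van(x)^2\prod_{i=1}^nx_i^{m-n}\,dx .
\]

\begin{lemma}\label{lem:ann1}
We have $D_n(A)=-\frac13n^3\ell+\fps\log Z_n$.
\end{lemma}

\begin{proof}
Use the variable $t=\log|z|$, with $\theta=d/dt$. Consider the solutions of the radial equation with frequency $m$ that satisfy the Dirichlet conditions at $t=0$. Let $W_m(\mu)$ be the determinant of the map that sends $(\theta^nu,\dots,\theta^{2n-1}u)(0)$ to $(u,\dots,\theta^{n-1}u)(\ell)$. As in Lemma~\ref{lem:Phi}, this frequency contributes $\log(W_m(\mu)/W_m(0))$ to~\eqref{eq:voros}. Up to sign, $W_m$ is the determinant of the Dirichlet data of any fundamental system, divided by its Wronskian at $t=0$.

For $p^2=m^2+z^2e^{2t}$, the equation $\theta^2f=p^2f$ has Liouville--Green solutions on $[0,\ell]$,
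\[
f_\pm=p^{-1/2}\exp\left[\pm\left(\int_0^tp\,dt+\frac1{8p}-\frac{5m^2}{24p^3}\right)+\bo(|p|^{-2})\right],
\]
holomorphic in $z^2$ when $ze^{\ell}$ lies in the region used in Lemma~\ref{lem:Phi}~\cite[Ch.~10]{Ol}. We take these for $z=z_1,\dots,z_n$. Up to sign, their Wronskian at $t=0$ is $2^n\Van(z_1^2,\dots,z_n^2)^2(1+\bo(|p|^{-2}))$. The determinant of their Dirichlet data is the product of the $n\times n$ Wronskians of the $f_+$ at $\ell$ and of the $f_-$ at $0$, with an exponentially small relative error. Uniformity again follows by taking divided differences. The last two Wronskians were computed in Lemma~\ref{lem:Phi}, with $p$ replaced by $-p$ in the case of $f_-$. Thus, with $c$ independent of $m$ and $\mu$,
\begin{align*}
\log|W_m(\mu)|={}&c+\int_0^\ell\sum_kp_k(m,\mu e^t)\,dt+h_0(m,\mu e^\ell)+h_0(m,\mu)\\
&+h_{-1}(m,\mu e^\ell)-h_{-1}(m,\mu)+\bo\big((m+\mu)^{-2}\big).
\end{align*}
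Apply $\fps$ and take the constant term as $\mu\to\infty$. The integral gives $n\ell/6$, through the term $f'(M)/6$ in~\eqref{eq:EM}. The terms $h_{-1}$ give $(n^3/3-n/6)\ell$ by~\eqref{eq:hminus}, and the others give nothing. Hence $D_n(A)=-\frac13n^3\ell+\fps\log|W_m(0)|$.

For $\mu=0$ the equation is $\prod_{j<n}(\theta-2j+m)\,v=0$, where $v=\prod_{j<n}(\theta-2j-m)u$. So $v$ is a combination of the functions $e^{(2j-m)t}$, and
\[
\prod_{j\ne i}(\theta-2j-m)u\,\Big|_{t=\ell}=\int_0^\ell e^{(2i+m)(\ell-t)}v(t)\,dt .
\]
The changes of basis involved have determinants independent of $m$. Substituting $x=e^{\ell-2t}$, we find that $W_m(0)$ is proportional to $\det\big[\int_{e^{-\ell}}^{e^\ell}x^{m+i-j-1}dx\big]$, and hence to $Z_n(m)$ by Heine's formula. Factors independent of $m$ do not affect $\fps$.
\end{proof}

\begin{lemma}\label{lem:ann2}
As $n\to\infty$, $E_n(A)\to0$.
\end{lemma}

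\begin{proof}
Put $\xi_0=\coth(\ell/2)$, so that $\E(A)=-4\pi\xi_0$. For $m\ge n$, define $Z^0_n(m)$ like $Z_n(m)$ but with the integral over $[0,e^\ell]^n$. Cauchy's determinant gives
\begin{equation}\label{eq:cauchy}
Z^0_n(m)=e^{nm\ell}\prod_{i,j=0}^{n-1}\frac{n}{m+i-j}.
\end{equation}
The quantity $1-Z_n/Z_n^0$ is at most $\sum_{j<n}\int_0^{e^{-\ell}}\mathsf{p}_j^2x^{m-n}dx$, where the $\mathsf{p}_j$ are the orthonormal polynomials for the weight $x^{m-n}$ on $[0,e^\ell]$. These have norm at most one in $L^2(1,e^\ell)$, so they are bounded by $C^n$ on $[0,1]$. Hence $1-Z_n/Z_n^0\le e^{-\ell m/2}$ for $m\ge cn$, if $c$ is large. It follows that, uniformly in $n$,
\begin{equation}\label{eq:tail}
\rho_n(m):=\log Z_n(m)-nm\ell+n^2\log\frac mn=\bo\Big(\frac{n^4}{m^2}\Big)\qquad(m\ge cn).
\end{equation}
By Stirling's formula, $\fps\log Z_n=\log Z_n(0)-n^2\log(2\pi n)+2\sum_{m\ge1}\rho_n(m)$.

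The standard limit theorem for the free energy of a log-gas~\cite[Ch.~5]{HP} gives, locally uniformly in $\xi\ge0$,
\[
\frac{\log Z_n(n\xi)}{n^2}\to\varphi(\xi)=\frac32+\max_\sigma\left[\iint\log|x-x'|\,d\sigma\,d\sigma+(\xi-1)\int\log x\,d\sigma\right],
\]
where $\sigma$ ranges over the probability measures on $[e^{-\ell},e^\ell]$. The maximiser $\sigma_\xi$ is unique, so $\varphi$ is $C^1$ and $\varphi'(\xi)=\int\log x\,d\sigma_\xi$.

Let $\sigma_*$ be the arcsine law of this interval. Then $\sigma_*/x$ is the balayage of the unit mass at $0$, and it is also the image of $\sigma_*$ under $x\mapsto1/x$. For $\xi\le\xi_0$ the measure $\frac12[1+\xi+(1-\xi)/x]\,\sigma_*$ is positive and satisfies the equilibrium condition, so it is $\sigma_\xi$. This gives $\varphi'(\xi)=2\xi\log\cosh(\ell/2)$.

For $\xi\ge\xi_0$ the maximiser on $[0,e^\ell]$ has support $[e^\ell(\frac{\xi-1}{\xi+1})^2,e^\ell]$; this is the case of incomplete polynomials in~\cite[Ch.~IV]{ST}. The support lies in $[e^{-\ell},e^\ell]$, so $\varphi$ can be computed from~\eqref{eq:cauchy}, and $\varphi(\xi)=\ell\xi-\int_0^1\!\int_0^1\log(\xi+x-x')\,dx\,dx'$. In both ranges,
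\[
\varphi''(\xi)=-\log\big(1-\max(\xi,\xi_0)^{-2}\big).
\]
Using~\eqref{eq:tail} and then integrating by parts, we obtain
\[
\frac{1}{n^3}\fps\log Z_n\to2\int_0^\infty(\varphi-\ell\xi+\log\xi)\,d\xi=\int_0^\infty(\xi^2\varphi''-1)\,d\xi=-\frac23\xi_0+\frac13\log\frac{\xi_0+1}{\xi_0-1}.
\]
The last logarithm equals $\ell$. By Lemma~\ref{lem:ann1}, $D_n(A)/n^3\to-\frac23\xi_0=\E(A)/(6\pi)$.
\end{proof}

Further holes are handled by a monotonicity property, whose proof follows the gluing argument of~\cite{BFK}.

\begin{lemma}\label{lem:glue}
If $\Omega'\subset\Omega$ are domains and $B\subset\Omega'$ is a closed disc, then
\[
D_n(\Omega'\setminus B)-D_n(\Omega')\le D_n(\Omega\setminus B)-D_n(\Omega).
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$ let $R_\Omega=(P_n+\lambda)^{-1}$ on $\Omega$. Let $\gamma$ take the Dirichlet data on $\partial B$ of a function in $H^n$, and put $M_\Omega=\gamma R_\Omega\gamma^*$. This is a positive isomorphism from the dual of the trace space onto the trace space, and its inverse has norm $\bo(1+\lambda)$. Imposing Dirichlet conditions on $\partial B$ changes the resolvent to $R_\Omega-R_\Omega\gamma^*M_\Omega^{-1}\gamma R_\Omega$. Hence
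\[
\Tr R_{\Omega\setminus B}+\Tr R_{\operatorname{int}B}-\Tr R_\Omega=\Tr(M_\Omega^{-1}\partial_\lambda M_\Omega),
\]
and the same holds for $\Omega'$.

Since $H^n_0(\Omega')\subset H^n_0(\Omega)$, we have $M_{\Omega'}\le M_\Omega$. By interior elliptic estimates with parameter, the difference has a smooth kernel which decays faster than any power of $\lambda$. So the logarithm of the Fredholm determinant, $I(\lambda)=\log\det(M_{\Omega'}^{-1}M_\Omega)$, is nonnegative and tends to zero as $\lambda\to\infty$. Its derivative is
\[
\Tr R_{\Omega\setminus B}-\Tr R_\Omega-\Tr R_{\Omega'\setminus B}+\Tr R_{\Omega'}.
\]
Integrating from $0$ to $\mu^{2n}$ and taking the constant term by~\eqref{eq:voros}, we find that $I(0)$ is the right-hand side of the claimed inequality minus its left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $z_0$ lie on the outer boundary of $\Omega$. Choose simply connected domains $\Omega'\subset\Omega\subset\Omega''$ which coincide with $\Omega$ near $z_0$: the first by Lemma~\ref{lem:star}, the second by filling in the holes. Let $B$ be the closed disc of small radius $\epsilon$ centred at $z_0-2\epsilon\nu(z_0)$, and let $d$ be the distance to $B$.

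Outside $B$, removing $B$ increases the integrand $\delta^{-2}$ in~\eqref{eq:E} by $\max(d^{-2}-\delta^{-2},0)$. In a fixed neighbourhood of $z_0$ the three domains have the same $\delta$. Outside it the increase is $\bo(\epsilon)$, because $\delta(z)\le|z-z_0|\le d(z)+3\epsilon$. So removing $B$ changes $\E$ by the same amount for the three domains, up to $\bo(\epsilon)$. Lemma~\ref{lem:glue} then gives, with $C$ independent of $n$ and $\epsilon$,
\[
E_n(\Omega'\setminus B)-E_n(\Omega')-C\epsilon\le E_n(\Omega\setminus B)-E_n(\Omega)\le E_n(\Omega''\setminus B)-E_n(\Omega'')+C\epsilon .
\]
By~\eqref{eq:isotopy} and Lemma~\ref{lem:ann2}, the differences on the left and on the right both equal $-E_n(\mathbb{D})+\so(1)$. If $\Omega_1$ is any domain with one more hole than $\Omega$, then~\eqref{eq:isotopy} also gives $E_n(\Omega_1)=E_n(\Omega\setminus B)+\so(1)$. Letting first $n\to\infty$ and then $\epsilon\to0$, we obtain
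\[
E_n(\Omega_1)=E_n(\Omega)-E_n(\mathbb{D})+\so(1).
\]
Induction on the number of holes proves the theorem, and with it Theorem~\ref{thm:A}.
\end{proof}

\end{document}
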